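# MCMC Detection in MIMO Systems: Short Proofs for the Mixing Time and the Stationary Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Hassibi, Hansen, Dimakis, Alshamary and Xu on Markov Chain Monte Carlo (MCMC) detection for integer least-squares (ILS) problems. The theorem says that the relaxation time stays bounded as the temperature $\alpha$ tends to zero exactly when there is no local minimum, and that a local minimum forces a mixing time of $e^{\Omega(1/\alpha^2)}$. We list the states by cost, so that the transition matrix tends to a triangular matrix, and read the spectral gap from its diagonal. This proves both directions at once, without Cheeger's inequality. It also shows that, without local minima, the relaxation time converges to exactly the dimension $N$. In addition, we replace the saddle point approximation behind those authors' choice of temperature by an exact identity and an elementary estimate.

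## I. Introduction

Maximum likelihood detection in a Multiple-Input Multiple-Output (MIMO) system with binary inputs asks for the minimizer of a quadratic cost over $\{-1,+1\}^N$. An MCMC detector searches for it by changing one symbol at a time, with a preference for low cost that is governed by a temperature $\alpha$. Cooling the chain puts more stationary mass on the minimizer, but it can also trap the chain elsewhere.

Hassibi, Hansen, Dimakis, Alshamary and Xu [1] studied both effects, building on the conference papers [2], [3]. Their main theorem [1, Theorem VII.4], which is also [2, Theorem V.4], identifies local minima as the only obstacle to a bounded relaxation time at low temperature. Its proof estimates the flow out of every set of states of mass at most $1/2$, and invokes both sides of the Cheeger inequality of Jerrum–Sinclair and Lawler–Sokal. A further theorem then converts the spectral gap into a mixing time bound (see [4] for these tools). Another approach to low-temperature spectral gaps uses Poincaré inequalities along paths, as in Holley and Stroock [5] and Ingrassia [6].

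We make two contributions. The principal one is a two-paragraph proof of that theorem (Theorem V.2 below), whose only tool is the continuity of eigenvalues. Without local minima it gives the exact limit $N$ for the relaxation time, where the argument of [1] gives the asymptotic upper bound $2N^2$. With a local minimum it gives the mixing time bound for every accuracy $\epsilon<1$, where that argument needs $\epsilon<1/2$. Our second contribution concerns the other central result of [1], the choice of temperature in its Lemma V.1. That result is derived there by saddle point approximations without error bounds. We prove it from the binomial theorem, with a factor $1+o(1)$ that we show to be necessary.

The form of the zero-temperature chain has been noticed in other settings. Mélin [7] observed that the symmetrized Glauber matrix of the Sherrington–Kirkpatrick model becomes diagonal at zero temperature, with integer eigenvalues, and that its zero eigenvalues correspond to metastable states. This is the closest precedent for our argument. Triangular matrices obtained by ordering the states by cost appear in Mélin and Butaud [8, Section 5.1] and in the analysis of elitist evolutionary algorithms [9, Section 4.2]. What we add is that this observation replaces the whole conductance analysis of [1] and sharpens its conclusion.

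As in [1, Theorem VII.4], the dimension is fixed in our mixing time results. They do not decide whether the detector mixes in time polynomial in $N$ on Gaussian channels.

Sections II and III describe the model and the detector. Section IV treats the stationary distribution. Section V proves the main theorem and does not depend on Section IV. Section VI applies the proof at high signal-to-noise ratio (SNR).

## II. System Model

Following [1], we take the transmitted vector to be $-\mathbf 1$, so that the receiver sees

$$
\mathbf y=\boldsymbol\upsilon-\acute{\mathbf H}\mathbf 1,\qquad \acute{\mathbf H}=\sqrt{\mathrm{SNR}/N}\;\mathbf H .
\tag{1}
$$

Here $\mathbf H\in\mathbb R^{N\times N}$ is the channel matrix and $\boldsymbol\upsilon\in\mathbb R^N$ is the noise. The ILS problem is to minimize the cost

$$
f(\mathbf x)=\|\mathbf y-\acute{\mathbf H}\mathbf x\|^2,\qquad \mathbf x\in\{-1,+1\}^N .
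$$

In Section IV the entries of $\mathbf H$ and $\boldsymbol\upsilon$ are independent $\mathcal N(0,1)$ variables. In Section V, $\mathbf y$ and $\acute{\mathbf H}$ are arbitrary and fixed.

## III. MCMC Detector

### A. Reversible and sequential detectors

Let $\mathbf x^j$ be the *neighbor* of $\mathbf x$ obtained by flipping its $j$-th symbol. An update of position $j$ chooses between $\mathbf x$ and $\mathbf x^j$ with probabilities proportional to $e^{-f/(2\alpha^2)}$. The reversible detector updates one uniformly random position per step. Its transition matrix has the entries

$$
P(\mathbf x,\mathbf x^j)=\frac1N\cdot\frac{1}{1+e^{(f(\mathbf x^j)-f(\mathbf x))/(2\alpha^2)}},\qquad
P(\mathbf x,\mathbf x)=1-\sum_{j=1}^N P(\mathbf x,\mathbf x^j),
\tag{2}
$$

and zeros elsewhere. This chain is irreducible, aperiodic, and reversible with respect to $\pi(\mathbf x)\propto e^{-f(\mathbf x)/(2\alpha^2)}$.

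One step of the sequential detector updates the positions $1,\dots,N$ in turn, and it also preserves $\pi$. Unless we say otherwise, we mean the reversible detector.

### B. Relaxation time and mixing time

By reversibility the eigenvalues of $P$ are real. We write them as $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_{2^N}\ge-1$. For $0<\epsilon<1$, put

$$
t_{rel}=\frac1{1-\lambda_2},\qquad
t_{mix}(\epsilon)=\min\Big\{t:\max_{\mathbf x}\|P^t(\mathbf x,\cdot)-\pi\|_{TV}\le\epsilon\Big\},
$$

where $\|\mu-\nu\|_{TV}=\max_A|\mu(A)-\nu(A)|$.

If $P$ converges entrywise to a matrix $P_0$, then its ordered eigenvalues converge to those of $P_0$. Indeed, the vector $(\lambda_k)$ stays in a compact cube. Every limit point $(\mu_k)$ is ordered and satisfies $\prod_k(z-\mu_k)=\det(zI-P_0)$, so there is only one limit point.

## IV. Stationary Distribution and the Value of $\alpha$

### A. Mean of $1/\pi(-\mathbf 1)$

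Let $\alpha>1$, let $NW$ be a chi-square variable with $N$ degrees of freedom, and set

$$
\beta=\frac{4\,\mathrm{SNR}}{\alpha^2}\Big(1-\frac1{\alpha^2}\Big),\qquad q=e^{-\beta/2}.
$$

We average over the noise first, as is usual for pairwise error probabilities (see, for example, [10]). We then sum over the states before averaging over $W$.

**Lemma IV.1.** $\ \mathbb E\{1/\pi(-\mathbf 1)\}=\mathbb E\{(1+q^W)^N\}$.

*Proof.* Let $\mathbf x$ differ from $-\mathbf 1$ in $i$ positions, and put $\mathbf u=\acute{\mathbf H}(\mathbf x+\mathbf 1)$. Then $f(\mathbf x)-f(-\mathbf 1)=\|\mathbf u\|^2-2\mathbf u^T\boldsymbol\upsilon$, and $\|\mathbf u\|^2$ has the law of $4i\,\mathrm{SNR}\,W$. Averaging over $\boldsymbol\upsilon$ gives

$$
\mathbb E\,e^{-(f(\mathbf x)-f(-\mathbf 1))/(2\alpha^2)}
=\mathbb E\,e^{-(\alpha^{-2}-\alpha^{-4})\|\mathbf u\|^2/2}
=\mathbb E\,q^{iW}.
$$

Sum over $\mathbf x$ and apply the binomial theorem. ∎

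### B. Choosing $\alpha$

Fix $\zeta>0$. The temperature proposed in [1] is defined by

$$
\beta=2(\ln N-\ln\ln N-\ln\zeta),\qquad\text{that is,}\qquad Nq=\zeta\ln N .
\tag{3}
$$

For large $N$, this can be solved for $\alpha$ whenever $\mathrm{SNR}\ge\beta$. Lemma IV.1 explains the choice: $W$ is close to $1$, and $(1+q)^N$ is close to $e^{Nq}=N^\zeta$.

**Lemma IV.2.** *If $\alpha$ satisfies (3), then as $N\to\infty$,*

$$
\mathbb E\{1/\pi(-\mathbf 1)\}\le(1+o(1))N^\zeta,\qquad
\mathbb E\{\pi(-\mathbf 1)\}\ge(1-o(1))N^{-\zeta}.
$$

**Remark.** In [1, Lemma V.1] these bounds are printed without the $o(1)$ terms. They have to be read asymptotically, since the Appendix shows that $\mathbb E\{1/\pi(-\mathbf 1)\}>N^\zeta$ for all large $N$. Both hold as printed for large $N$ if any fixed $\zeta'\in(0,\zeta)$ is used in (3).

*Proof.* For $s\ge0$ we have $\mathbb E e^{-sW}=(1+2s/N)^{-N/2}$. For $0<w<1$, Markov's inequality with $s=N(1/w-1)/2$ gives

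$$
\Pr(W\le w)\le(we^{1-w})^{N/2}\le e^{-N(1-w)^2/4}.
$$

Let $N$ be large and $\eta=(\ln N)^{-3}$. Split the range of $W$ at $1-\eta$ and at $1/16$. Since $(1+q^W)^N\le\min\{e^{Nq^W},2^N\}$,

$$
\mathbb E\{(1+q^W)^N\}\le e^{Nq^{1-\eta}}+e^{Nq^{1/16}-N\eta^2/4}+2^N(e/16)^{N/2}.
$$

The third term is $(e/4)^{N/2}$, which tends to $0$. The second tends to $0$ because $q^{1/16}=o(\eta^2)$ and $N\eta^2\to\infty$. In the first, $q\ge1/N$ gives $Nq^{1-\eta}\le N^\eta\zeta\ln N=\zeta\ln N+o(1)$. This proves the first bound, and Jensen's inequality gives the second. ∎

## V. Mixing Time and Local Minima

**Definition V.1.** A *local minimum* is a state, other than a global minimizer of $f$, all of whose neighbors have strictly larger cost.

The next statement contains [1, Theorem VII.4].

**Theorem V.2.** *Fix $\mathbf y$ and $\acute{\mathbf H}$ such that the $2^N$ costs are distinct, and let $\alpha\to0$.*

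1. *If there is no local minimum, then $t_{rel}\to N$.*
2. *If there is a local minimum $\tilde{\mathbf x}$, then $t_{rel}\to\infty$. Moreover, with $\Delta=\min_j f(\tilde{\mathbf x}^j)-f(\tilde{\mathbf x})>0$ and any fixed $0<\epsilon<1$,*

$$
t_{mix}(\epsilon)\ge\big(\ln(1/\epsilon)-o(1)\big)\,e^{\Delta/(2\alpha^2)} .
\tag{4}
$$

*Proof.* List the states by increasing cost, starting with the global minimizer $\mathbf x^*$. Let $d(\mathbf x)$ be the number of neighbors of $\mathbf x$ with smaller cost. By (2), the probability of a flip tends to $1/N$ if it lowers the cost, and to $0$ if it raises the cost. So $P$ tends to a lower triangular matrix with diagonal entries $1-d(\mathbf x)/N$, and its eigenvalues tend to these entries. The entry at $\mathbf x^*$ accounts for $\lambda_1=1$. Hence

$$
1-\lambda_2\;\longrightarrow\;\frac1N\min_{\mathbf x\ne\mathbf x^*}d(\mathbf x).
\tag{5}
$$

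The minimum is $0$ exactly when there is a local minimum. Otherwise it is $1$, because the second state in the list has only one state before it. This proves both claims about $t_{rel}$.

For (4), put $\rho=e^{-\Delta/(2\alpha^2)}$. By (2), $P(\tilde{\mathbf x},\tilde{\mathbf x})\ge1/(1+\rho)\ge e^{-\rho}$. At time $t=t_{mix}(\epsilon)$ we therefore have

$$
e^{-\rho t}\le P^t(\tilde{\mathbf x},\tilde{\mathbf x})\le\epsilon+\pi(\tilde{\mathbf x}).
$$

Since $f(\tilde{\mathbf x})>f(\mathbf x^*)$, we have $\pi(\tilde{\mathbf x})\to0$. Taking logarithms gives (4). ∎

**Remarks.** The proof does not use the quadratic form of $f$, so it also covers the norm-2 detector of [1]. The limit (5) is consistent with the simulations in [1, Section X] for $N=5$. There, about half of the instances without local minima had a spectral gap between $0.19$ and $0.2=1/N$.

Theorem V.2 is now proved, and we add one complement. It is remarked in [1, Section VI] that, without local minima, the mixing time itself has a bound independent of SNR. The usual bound on $t_{mix}$ in terms of $t_{rel}$ does not give this, because it carries the unbounded factor $\ln(1/\min_{\mathbf x}\pi(\mathbf x))$. Doeblin's classical argument gives it at every temperature, with a crude constant.

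**Theorem V.3.** *Suppose that the costs are distinct and that there is no local minimum. Put $L=2^N$ and $c=2^{-NL}$. For every $\alpha>0$, both the reversible and the sequential detector satisfy*

$$
t_{mix}(\epsilon)\le L\,\lceil c^{-1}\ln(1/\epsilon)\rceil .
$$

*Proof.* Let $K$ be the transition matrix of either detector. Each update selects the cheaper of its two candidates with probability at least $1/2$, and every $\mathbf x\ne\mathbf x^*$ has a cheaper neighbor. So, with probability at least $\min\{1/(2N),2^{-N}\}=2^{-N}$, a step from $\mathbf x\neq\mathbf x^*$ strictly lowers the cost, and a step from $\mathbf x^*$ stays there. As there are only $L$ states, $K^L(\mathbf x,\mathbf x^*)\ge c$ for every $\mathbf x$.

Write $K^L=cR+(1-c)Q$, where every row of $R$ is the point mass at $\mathbf x^*$ and $Q$ is stochastic. For any distribution $\mu$ we have $(\mu-\pi)R=0$, so $\mu K^L-\pi=(1-c)(\mu-\pi)Q$. The distance to $\pi$ after $kL$ steps is therefore at most $(1-c)^k\le e^{-ck}$. ∎

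Conversely, a sequential step stays at a local minimum with probability at least $e^{-N\rho}$. So (4) holds for the sequential detector with its right side divided by $N$.

## VI. Temperature in the High SNR Regime

Now fix $\mathbf H$ and $\boldsymbol\upsilon$ in (1), and let $\mathrm{SNR}\to\infty$. Then

$$
f(\mathbf x)/\mathrm{SNR}\;\longrightarrow\; g(\mathbf x)=\|\mathbf H(\mathbf x+\mathbf 1)\|^2/N .
$$

Suppose that $g$ takes distinct values and that $\alpha^2=o(\mathrm{SNR})$. This includes the conventional choice $\alpha=1$. For $\mathbf z\ne\mathbf x$, the quantity $(f(\mathbf z)-f(\mathbf x))/(2\alpha^2)$ tends to $\pm\infty$ according to the sign of $g(\mathbf z)-g(\mathbf x)$. These limits are all that the proof of Theorem V.2 uses.

It follows that $t_{rel}\to N$ if $g$ has no local minimum, and that $t_{mix}(\epsilon)=e^{\Omega(\mathrm{SNR}/\alpha^2)}$ if it has one. The same holds along any subsequence on which $\alpha^2/\mathrm{SNR}\to0$. Thus, when $g$ has a local minimum, a bounded mixing time requires $\alpha=\Omega(\sqrt{\mathrm{SNR}})$, which is the rule proposed in [1, Section IX].

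## VII. Appendix

### Proving that the factor $1+o(1)$ in Lemma IV.2 is needed

Assume (3) and put $r=\beta q/(1+q)$, so that $r\to0$. The function $w\mapsto N\ln(1+q^w)$ is convex, with slope $-Nr/2$ at $w=1$. Bounding it below by its tangent line there, Lemma IV.1 gives

$$
\mathbb E\{1/\pi(-\mathbf 1)\}\ge(1+q)^N\,\mathbb E\,e^{-Nr(W-1)/2}=(1+q)^N e^{N(r-\ln(1+r))/2}.
$$

Now $\ln(1+q)\ge q-q^2/2$ and $r-\ln(1+r)=(1+o(1))\beta^2q^2/2$. Hence

$$
\ln\mathbb E\{1/\pi(-\mathbf 1)\}\ge\zeta\ln N+Nq^2\Big((1+o(1))\frac{\beta^2}{4}-\frac12\Big).
$$

Since $\beta\to\infty$, the right side exceeds $\zeta\ln N$ for all large $N$. Together with Lemma IV.2, this shows that $N^{-\zeta}\,\mathbb E\{1/\pi(-\mathbf 1)\}$ tends to $1$ from above. ∎
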